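# Leonard's theorem for biorthogonal rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonard's theorem characterizes the Askey–Wilson scheme by duality. We prove its analogue for infinite families of rational functions with simple poles. Every irreducible dual pair of such families is an elliptic ${}_{12}V_{11}$ family of Spiridonov and Zhedanov, or a limit of these, up to exchanging the first two indices. No grid, lowering operator or algebra is assumed.

## 1. Introduction

### Known results

Leonard [3] proved that orthogonal polynomials with orthogonal polynomial duals are $q$-Racah or Askey–Wilson polynomials, or limits of these. Terwilliger [8] recast the finite case as the classification of Leonard pairs. Vinet and Zhedanov [11] treated infinite families on an arbitrary grid.

Replacing the Jacobi matrix by a tridiagonal pencil gives biorthogonal rational functions [2, 13]. Wilson [12] found a self-dual ${}_{10}\phi_9$ family, and Spiridonov and Zhedanov [5, 6] found its elliptic extension. Its limits are studied in [4, 10]. The elliptic family is the most general self-dual family known, and the question is whether any other exists. The best results I know in this direction assume additional structure.

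* Spiridonov and Zhedanov [7] showed that the poles lie on an elliptic grid *if* there is a lowering divided-difference operator.
* Crampé, Groenevelt, Labriet, Morey, Vinet and Wagenaar [1] introduced Leonard trios as a route to classifying bispectral rational functions. They classified the irreducible trios built from two Leonard pairs of $q$-Racah type, obtaining Wilson's functions. They describe the general classification of trios as seemingly out of reach.

### Statement

*Linear* means of degree at most one. *Generic* means outside a countable union of proper analytic subsets.

**Definition.** A *dual pair* consists of rational functions $R_n(x),S_n(y)$ with $R_0=S_0=1$, nodes $x_n,y_n$ $(n\ge0)$ and poles $a_n,b_n$ $(n\ge1)$, subject to the following.

* **(D1)** The points $x_0,x_1,\dots,a_1,a_2,\dots$ are distinct, and the polar divisor of $R_n$ is $a_1+\dots+a_n$. Likewise for $y_n,b_n,S_n$.
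* **(D2)** $R_n(x_m)=S_m(y_n)$ for all $m,n\ge0$.
* **(D3)** For each $n\ge1$ there are linear polynomials, not all zero, with
$$\ell_n^+(x)R_{n+1}+\ell_n^0(x)R_n+\ell_n^-(x)R_{n-1}=0.\tag{1}$$
Likewise for $S_n$.

Thus the matrix $R_n(x_m)$ solves a tridiagonal generalized eigenvalue problem in each index. The pair is *irreducible* if neither recurrence reduces to first order, in the following sense.

* **(I1)** $\deg(R_{n+1}/R_n)\ge2$ for $n\ge1$. Likewise for $S_n$.
* **(I2)** No sequence $Q_n\in\mathbb C(x)^\times$ with $\deg(Q_{n+1}/Q_n)$ bounded satisfies (1) for all large $n$. Likewise for the dual recurrence.

Let $[u]$ be the Weierstrass sigma function of a lattice, and put $[u]_k=\prod_{l=0}^{k-1}[u+l\eta]$. Let $\mathbf x,\mathbf y$ be even elliptic functions of order two. For $n\in\mathbb Z$ put
$$y_n=\mathbf y(g+n\eta),\quad b_n=\mathbf y(\alpha-g+n\eta),\quad x_n=\mathbf x(g^*+n\eta),\quad a_n=\mathbf x(\alpha-g^*+n\eta).\tag{2}$$
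For generic parameters with $2g+2g^*+\beta_1+\beta_2+\beta_3=3\alpha+2\eta$, set
$$P(\mathbf x(\zeta),\mathbf y(z))=\sum_{k\ge0}\frac{[\alpha+2k\eta]}{[\alpha]}\prod_\beta\frac{[\beta]_k}{[\alpha+\eta-\beta]_k},\tag{3}$$
where $\beta$ runs over $\alpha,\beta_1,\beta_2,\beta_3,g\pm z,g^*\pm\zeta$. The terminating sums $R_n(x)=P(x,y_n)$ and $S_m(y)=P(x_m,y)$ are the Spiridonov–Zhedanov functions. We call them an *elliptic pair*.

**Theorem.**

**(a)** *Let $(R_n,S_n)$ be an irreducible dual pair. There are permutations $\pi,\pi^*$, each the identity or the transposition $(0\,1)$, elliptic pairs $(R_n^{(j)},S_n^{(j)})$, and constants $\kappa_n^{(j)},\kappa_n^{*(j)}$, such that for every $n$, as $j\to\infty$,*
$$y_n^{(j)}\to y_{\pi(n)},\quad x_n^{(j)}\to x_{\pi^*(n)},\quad \kappa_n^{(j)}R_n^{(j)}\to \frac{R_{\pi(n)}}{R_{\pi(0)}},\quad \kappa_n^{*(j)}S_n^{(j)}\to \frac{S_{\pi^*(n)}}{S_{\pi^*(0)}}.$$
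*The functions converge at generic points. If $\pi=\pi^*=\mathrm{id}$, the constants can be taken to be $1$.*

**(b)** *A generic elliptic pair is an irreducible dual pair.*

**(c)** *Part (a) becomes false if the transposition is disallowed, or if (I2) is dropped.*

Part (a) is the main new result. The duality and recurrences in (b) are due to [5, 6]. The theorem does not cover finite families, such as those from Leonard trios, or families with repeated poles.

### Method

Tsujimoto, Vinet and Zhedanov [9] obtain the rational Hahn functions as overlaps of eigenvectors of two-diagonal operators and pencils. Their basis plays the role of Terwilliger's split basis [8]. We run this idea backwards. *Every* dual pair is an overlap for two two-diagonal pencils. In that model, (1) becomes one linear system, independent of $n$, evaluated at three consecutive nodes. A height argument shows that this system forces the nodes onto a curve of arithmetic genus one.

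## 2. The two-diagonal model

Except in Sections 3 and 9, fix an irreducible dual pair. The definitions are invariant under Möbius changes of $x$ and $y$, so we take all nodes and poles finite. Put $Y=\{y_n\}$ and $B=\{b_n\}$. Every statement has a dual version, whose objects we mark with a star.

A *relation* is a nonzero finite family $\varrho=(\varrho_i)$ of linear polynomials with $\sum\varrho_iR_i=0$.

**Lemma 1.** *The support of a relation has at least two elements. If $n$ is the largest, then $\varrho_n\propto x-a_n$ and $n-1$ is in the support. The relations with two-element support are the multiples of one relation $\varrho^\circ$, with support $\{0,1\}$.*

*Proof.* The product $\varrho_nR_n$ is nonzero and cannot have a pole at $a_n$. If $n\ge2$, it therefore has a pole at $a_{n-1}$, which only $R_{n-1}$ can cancel. The last assertion follows from (I1). ∎

In particular, for $n\ge2$ the recurrence (1) has full support and is unique up to a scalar. Define
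$$\varphi_k(x)=\prod_{l=0}^{k-1}\frac{x-x_l}{x-a_{l+1}},\qquad \psi_k(y)=\prod_{l=0}^{k-1}\frac{y-y_l}{y-b_{l+1}}.\tag{4}$$
The vector $(\varphi_k(x_m))_k$ is an eigenvector of the two-diagonal pencil $(x-a_{k+1})\varphi_{k+1}=(x-x_k)\varphi_k$, and similarly for $\psi$.

**Lemma 2.** *There are constants $c_k\ne0$ such that, with $P_k=c_k\varphi_k(x)\psi_k(y)$,*
$$R_n(x)=\sum_kP_k(x,y_n),\qquad S_m(y)=\sum_kP_k(x_m,y).$$

*Proof.* Write $R_n=\sum_{k\le n}r_{nk}\varphi_k$, with $r_{nn}\ne0$. The matrix $(\varphi_k(x_m))$ is triangular and invertible. So (D2) gives $r_{nk}=s_k(y_n)$ for some $s_k$ in $\operatorname{span}(S_0,\dots,S_k)=\operatorname{span}(\psi_0,\dots,\psi_k)$. Since $s_k$ vanishes at $y_0,\dots,y_{k-1}$ but not at $y_k$, we have $s_k=c_k\psi_k$ with $c_k\neq0$. The formula for $S_m$ holds at every $y_n$, hence identically. ∎

Choose any $a_0\ne x_0$ and put
$$d_k=\frac{c_k}{x_k-a_k},\qquad\gamma_k=\frac{d_{k+1}}{d_k},\qquad\chi_k=(x-a_k)\varphi_k.$$
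The $\chi_k$ are linearly independent, and $(x-x_k)\varphi_k=\chi_{k+1}$. For linear polynomials $L_k$, interpolation at $x_k$ and $a_k$ gives
$$c_k\varphi_kL_k=d_kL_k(x_k)\chi_k-d_kL_k(a_k)\chi_{k+1}.\tag{5}$$
Hence a nonzero family $\varrho$ is a relation exactly when $L_k=\sum_i\varrho_i\psi_k(y_i)$ satisfies the following system, which we call (E):
$$(\mathrm E_{-1})\quad L_0(x_0)=0,\qquad\qquad(\mathrm E_k)\quad L_k(a_k)=\gamma_kL_{k+1}(x_{k+1})\quad(k\ge0).$$

Given any three points $u^-,u^0,u^+$, take $L_k=\sum_\epsilon\ell^\epsilon\psi_k(u^\epsilon)$ with $\ell^\epsilon$ linear. Then (E) is a linear system for the six coefficients of $\ell=(\ell^-,\ell^0,\ell^+)$, and $(\mathrm E_k)$ reads
$$\sum_\epsilon\psi_k(u^\epsilon)\mu_k^\epsilon=0,\qquad \mu_k^\epsilon=\ell^\epsilon(a_k)-\gamma_k\ell^\epsilon(x_{k+1})\frac{u^\epsilon-y_k}{u^\epsilon-b_{k+1}}.\tag{6}$$
For $k\ge1$ define a Möbius map $M_k$ by
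$$\frac{M_k(u)-a_k}{M_k(u)-x_{k+1}}=\gamma_k\frac{u-y_k}{u-b_{k+1}}.$$
If $\ell^\epsilon\ne0$, then $\mu_k^\epsilon=0$ says that the root of $\ell^\epsilon$ in $\mathbb P^1$ is $M_k(u^\epsilon)$.

By Lemma 2, the residue of $S_{k+1}$ at $b_k$ is a nonzero multiple of
$$1+\gamma_k\frac{(x_{k+1}-x_k)(b_k-y_k)}{(x_k-a_k)(b_k-b_{k+1})}.$$
This residue is nonzero by (D1). Since also $M_k(b_{k+1})=x_{k+1}$, we obtain
$$M_k(b_k)\ne x_k,\qquad M_{k+1}\ne M_k\qquad(k\ge1).\tag{7}$$

## 3. The elliptic family

In this section the nodes and poles are those of (2), with generic parameters. Let $\theta(z)=[z+z_\infty][z-z_\infty]$, where $\pm z_\infty$ are the poles of $\mathbf y$. Define $\theta^*$ from $\mathbf x$ in the same way. The constant multiples of the functions
$$\nu(w)=\frac{\prod_{i=0}^3[w+\alpha-\beta_i]}{\theta(g+w-\eta)\,\theta^*(g^*+w)},\qquad 2g+2g^*+\sum_{i=0}^3\beta_i=4\alpha+2\eta,\tag{8}$$
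form the four-dimensional space $\mathcal N$ of elliptic functions with poles bounded by this denominator. Put $\nu_k=\nu(k\eta)$ and $\nu_k'=\nu(-\alpha-k\eta)$. When $\nu_0=0$ we may take $\beta_0=\alpha$.

Suppose $\gamma_k=\nu_k'/\nu_{k+1}$. Use $\mathbf y(z)-\mathbf y(w)=\mathrm{const}\cdot[z+w][z-w]/(\theta(z)\theta(w))$ and its analogue for $\mathbf x$. All factors $\theta,\theta^*$ cancel in the term ratio, and with $w=k\eta$ we get
$$\frac{P_{k+1}}{P_k}=\frac{[\alpha+2w+2\eta]}{[\alpha+2w]}\prod_{\beta\in\{\beta_0,\dots,\beta_3,\,g\pm z,\,g^*\pm\zeta\}}\frac{[w+\beta]}{[w+\alpha+\eta-\beta]}.\tag{9}$$
This is symmetric under $(g,z)\leftrightarrow(g^*,\zeta)$, so $\gamma_k^*$ has the same form as $\gamma_k$. For $\beta_0=\alpha$ it is the term ratio of (3).

Put $\xi(z)=\mathbf x(z+\alpha+\eta-g-g^*)$, $u^\epsilon=\mathbf y(z+\epsilon\eta)$ and $y=u^0$. Call $\ell$ *admissible at $z$* if $\ell^\pm$ vanishes at $\xi(\pm z)$. The admissible $\ell$ form a four-dimensional space.

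**Lemma 3.** *Let $\psi_k$ $(k\in\mathbb Z)$ be any rational functions with $\psi_{k+1}/\psi_k=(y-y_k)/(y-b_{k+1})$. For generic $z$ there is a linear map $\ell\mapsto\nu^\ell\in\mathcal N$ on admissible $\ell$ such that, for all $k$,*
$$L_k(x_k)=\frac{\nu^\ell_k\,\psi_k(y)}{y-y_{k-1}},\qquad L_k(a_k)=\frac{(\nu^\ell)'_k\,\psi_k(y)}{y-b_{k+1}}.\tag{10}$$

*Proof.* Put $r^0=1$ and
$$r^\pm(w)=\frac{[w+g\pm z]\,[w+\alpha-g\mp z]}{[w+g-\eta\mp z]\,[w+\alpha-g+\eta\pm z]}.$$
These functions are elliptic and invariant under $w\mapsto-\alpha-w$. Comparing ratios of consecutive terms gives $\psi_k(u^\epsilon)/\psi_k(y)=\kappa^\epsilon r^\epsilon(k\eta)$, with $\kappa^\epsilon$ independent of $k$. Define
$$\nu^\ell(w)=\bigl(y-\mathbf y(g+w-\eta)\bigr)\sum_\epsilon\kappa^\epsilon r^\epsilon(w)\,\ell^\epsilon(\mathbf x(g^*+w)).$$
The prefactor cancels the first pole of $r^\pm$, and admissibility cancels the second. So $\nu^\ell\in\mathcal N$. Evaluating at $w=k\eta$ and $w=-\alpha-k\eta$ gives (10). ∎

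Both spaces have dimension four. So for a generic $\nu\in\mathcal N$, or a generic $\nu$ with $\nu_0=0$, there is an admissible $\ell\ne0$ with $\nu^\ell\in\mathbb C\nu$. By (10), it solves $(\mathrm E_k)$ for $k\ge0$, with $\gamma_k=\nu'_k/\nu_{k+1}$. It also solves $(\mathrm E_{-1})$ if $\nu_0=0$.

**Proof of (b).** Take $\beta_0=\alpha$, normalize this $\ell$ to unit length, and let $z\to g+n\eta$. A limit point gives (1). The dual recurrence follows by symmetry, and (D2) is immediate.

The functions (3) degenerate to Wilson's functions and then to the Askey–Wilson polynomials [4, 5, 12]. Degree is lower semicontinuous, so generically $\deg R_n=n$ and $\deg(R_{n+1}/R_n)\ge n+1$. This gives (D1) and (I1).

For (I2), fix $d$ and a finite interval of indices. The existence there of a solution with all $(Q_n:Q_{n+1})$ of degree at most $d$ is a Zariski-closed condition on the recurrence coefficients.

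For orthogonal polynomials this condition fails on every long interval. Indeed, scale two consecutive $Q_n$ to be coprime polynomials. Then all consecutive pairs are coprime. The degrees cannot decrease more than $d+1$ times in a row, and once $\deg Q_n\ge\deg Q_{n-1}$ they increase at every step. So (I2) fails only on a countable union of proper analytic subsets. ∎

## 4. The nodes lie on a biquadratic curve

"Almost all" means all but finitely many. Take the Zariski closure of $\{(y_n,\dots,y_{n+r-1}):n\ge1\}$ in $(\mathbb P^1)^r$. Call its irreducible components of positive dimension *$r$-components*. The given points are dense in each, so the coordinate functions are nonconstant and pairwise distinct. Each 2-component is the projection of an $r$-component to any prescribed pair of adjacent coordinates.

Let $\Gamma$ be a 3-component, with coordinates $u^-,u^0,u^+$. The system (E) has rank five on a dense set of points of $\Gamma$. So it has a unique solution $\ell$ over $\mathbb C(\Gamma)$ up to a scalar, and all three $\ell^\epsilon$ are nonzero.

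Fix a normal projective model of $\Gamma$. The *height* of a rational function is the degree of its polar divisor. Height is subadditive under sums and products, and invariant under inversion.

**Lemma 4.** *The ratios $\psi_k(u^\epsilon)/\psi_k(u^{\epsilon'})$ have height bounded independently of $k$. Moreover, $\Gamma$ is a curve.*

*Proof.* The $\mu_k^\epsilon$ have bounded height. By (7), $\mu_k^\epsilon$ and $\mu_{k+1}^\epsilon$ are never both zero for $k\ge1$. Put $v_k=(\psi_k(u^\epsilon))_\epsilon$, viewed projectively, and $w_k=(\psi_k(u^\epsilon)\mu_k^\epsilon)_\epsilon$. Passing from $v_k$ to $v_{k\pm1}$ changes heights by a bounded amount.

Let $1\le k<k'$ be successive indices with $w_k,w_{k'}\ne0$. Then $k'\le k+2$.

If $w_k$ and $w_{k'}$ are not proportional, then $(\mathrm E_k)$ and $(\mathrm E_{k'})$ are independent linear equations for $v_k$, with coefficients of bounded height. This bounds $v_k$ and $v_{k'}$ uniformly.

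If they are proportional, they have the same support, which must be full. Along a maximal run of proportional vectors, $v_k$ is thus a fixed vector divided coordinatewise by $(\mu_k^\epsilon)$. The run starts at the first index or at an index covered by the previous case. This proves the bound.

Suppose $u^0$ and $u^+$ were algebraically independent. For almost all $l$ there would be a prime divisor on which $u^+=y_l$ and $u^0$ is nonconstant. It is a zero of $\psi_k(u^+)/\psi_k(u^0)$ for every $k>l$, contradicting the bound. The same applies to $u^-$. ∎

Consequently all $r$-components are curves. Call a smooth point $p\in\Gamma$ *good* if:

* the $u^\epsilon(p)$ are finite and distinct;
* each $\ell^\epsilon$ is regular and nonzero at $p$;
* each of $Y$ and $B$ contains either all or none of the $u^\epsilon(p)$.

Almost all points are good. Indeed, a point violating the last condition is a zero or pole of a ratio in Lemma 4 for all large $k$. At a good point with coordinates in $Y$, (E) gives a relation supported on the three indices. By Lemma 1, the two largest differ by one.

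**Lemma 5.** *Let $(n_i)$ be a sequence of distinct integers in which the two largest of any three consecutive terms differ by one. Then $N_i=\max(n_i,n_{i+1})$ is monotone, has steps of size at most one, and takes no value more than twice. If $n_i$ and $n_{i+1}$ are both values of $N$, they differ by one.*

*Proof.* Both $N_i$ and $N_{i+1}$ are among the two largest terms of one triple. The value $n_j$ can be taken only at $i=j-1$ and $i=j$. So $N$ never returns to a value it has left, and is monotone. If $\min(n_i,n_{i+1})$ is a value of $N$, it is $N_{i-1}$ or $N_{i+1}$. ∎

**Proposition 6.** *There is a reduced symmetric curve $C:F(u,v)=0$ of bidegree $(2,2)$, without horizontal or vertical components, such that the roots of $F(y_n,\cdot)$ are $y_{n-1},y_{n+1}$ for large $n$.*

*Proof.* Let $C$ be the union of the 2-components and their transposes, of bidegree $(\delta,\delta)$. Join $n\ne m$ by an edge of length $|n-m|$ when $(y_n,y_m)\in C$. Since almost all points are good, almost all vertices have degree $\delta$. Large $n$ are joined to $n\pm1$, so $\delta\ge2$.

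An edge *crosses* $k$ if $n<k\le m$. It then gives a zero or pole of $\psi_k(u^+)/\psi_k(u^0)$ on some 3-component. By Lemma 4, at most $A$ edges cross any $k$, for some integer $A$.

An edge of length greater than $4A$ with an endpoint in $[N,2N)$ crosses at least $4A$ integers in $[N-4A,2N+4A]$. So there are at most $(N+8A+1)/4$ such edges. If $\delta\ge3$ and $N$ is large, at least $N/2$ edges of length at least two have an endpoint in $[N,2N)$. Hence infinitely many edges have length in $[2,4A]$.

Infinitely many of these lie on one 2-component. Lift them to the two middle coordinates of a $(16A+2)$-component. Almost every lift has distinct coordinates and only good consecutive triples. Its coordinates therefore lie in $Y$, and their indices satisfy Lemma 5. On one side of the middle, the sequence of maxima falls by at least $4A$. So it takes both middle indices as values, and the edge has length one. This is a contradiction.

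Thus $\delta=2$. The polynomial $F$ is symmetric rather than antisymmetric, because the diagonal is not a component. ∎

## 5. The difference operator and the poles

Call the roots of $F(y,\cdot)$ the *neighbours* of $y$. The curve $C$ is irreducible, or consists of the graphs of Möbius maps $M$ and $M^{-1}$, or consists of the graphs of two involutions.

Its normalization $\widetilde C$ carries involutions $\sigma(u,v)=(v,u)$ and $\iota(u,v)=(u,v')$, where $v,v'$ are the neighbours of $u$. If there are two components, $\iota$ exchanges them. Put $\tau=\iota\sigma$, so that $\iota\tau\iota=\tau^{-1}$.

For large $n$, the points $e_n=(y_{n-1},y_n)$ satisfy $\tau e_n=e_{n+1}$. So $\tau^2$ has infinite order on each component, and $\tau$ has finitely many periodic points.

Set $(u^-,u^0,u^+)=(v',u,v)$. The 3-components are birational to the components of $\widetilde C$ containing the $e_n$. Using $\iota$ and uniqueness, define $\ell$ on all of $\widetilde C$ so that $\iota$ fixes $\ell^0$ and exchanges $\ell^\pm$. Then
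$$T(x)f=\sum_\epsilon\ell^\epsilon(x)f(u^\epsilon)$$
is $\iota$-invariant, hence rational in $y=u^0$. At $y=y_n$ with $n$ large, $T$ is the recurrence (1).

Put $t_k=T(a_k)\psi_k\in\mathbb C(y)$. By (E),
$$T(x)\psi_k=\frac{\gamma_{k-1}^{-1}(x-a_k)\,t_{k-1}-(x-x_k)\,t_k}{x_k-a_k},\tag{11}$$
where the first term is absent for $k=0$.

**Lemma 7.** *(i) $T(x)$ is injective on $\mathbb C(x)\otimes\mathbb C(y)$, and the $t_k$ are linearly independent.*

*(ii) For each $K\ge0$ and generic $y$, the system $(\mathrm E_k)_{k\ge K}$ has only the solution $\ell$, up to a scalar.*

*Proof.* (i) A nonzero $Q(x,y)$ in the kernel gives a solution $Q(x,y_n)$ violating (I2). Independence now follows from (11) by counting dimensions.

(ii) Otherwise the system has rank at most four at $(y_{n-1},y_n,y_{n+1})$ for all large $n$. There $(\mathrm E_{n+1})$ says $\ell^+(a_{n+1})=0$, so some nonzero solution has $\ell^+=0$. By (5), it gives linear $m,m'$, not both zero, with
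$$mR_n+m'R_{n-1}\in\operatorname{span}(\chi_0,\dots,\chi_K).$$
The poles at $a_n,a_{n-1},a_{n-2}$ show that such pairs are the multiples of a single pair $(x-a_n,m_n)$, with $m_n\ne0$. Subtracting from (1) a multiple of the pair for $n+1$ leaves a multiple of the pair for $n$. Hence the solutions of $(x-a_n)Q_n+m_nQ_{n-1}=0$ solve (1), contradicting (I2). ∎

Let $\xi:\widetilde C\to\mathbb P^1$ be the root of $\ell^+$. By Lemma 1, $\xi(e_n)=a_n$ for large $n$.

**Proposition 8.** *For large $n$, the point $e_n'=(b_{n+1},b_n)$ lies on $C$, with $\tau e'_n=e'_{n-1}$ and $\xi(e_n')=x_n$.*

*Proof.* The set of $p\in\widetilde C$ with $u(p)\in B$ is infinite. It contains $\tau^{\pm1}p$ whenever it contains a good point $p$. There are finitely many bad or periodic points, and hence finitely many finite maximal runs of good points in this set. So the set contains an infinite half-orbit of good points. Applying $\iota$ if necessary, write it as $p_i=\tau^{-i}p$ for $i\ge0$, with $u(p_i)=b_{n_i}$.

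An equality $n_i=n_{i'}$ with $i\ne i'$ forces $\iota p=\tau^{-i-i'}p$, which determines $i+i'$. So the $n_i$ are eventually distinct.

At $p_i$, let $k<k'<k''$ be the indices of the three coordinates, with $u^\epsilon=b_k$. In $(\mathrm E_{k-1})$ only the term $\epsilon$ can have a pole. This forces $\ell^\epsilon(x_k)=0$ at $p_i$. If $k'\ge k+2$, the same reasoning in $(\mathrm E_k)$ forces $\mu_k^\epsilon(p_i)=0$. Then $M_k(b_k)=x_k$, contrary to (7). So $k'=k+1$.

Lemma 5, applied to $(-n_i)$, now gives $n_{i+1}=n_i+1$ for large $i$. The smallest index at $p_i$ is therefore in position $+$, and the assertions follow. ∎

Extend $e_n,e_n'$ to all $n\in\mathbb Z$ using $\tau$, and put
$$\tilde y_n=v(e_n),\qquad\tilde b_n=v(e_n'),\qquad\tilde a_n=\xi(e_n),\qquad\tilde x_n=\xi(e_n').$$
Fix $K\ge2$ such that these agree with the original sequences for $n\ge K-1$.

Let $D$ be the union of the components of $\widetilde C$ containing these points. The map $\Phi=(\xi\circ\tau,\xi)$ sends $e_n\mapsto e_n'^*$ and $e_n'\mapsto e_n^*$ for large $n$. By density, it is an isomorphism $D\to D^*$ with inverse $\Phi^*$, and
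$$\Phi\tau=(\tau^*)^{-1}\Phi,\qquad \xi=v^*\circ\Phi.\tag{12}$$
In particular, the dual construction yields the same four sequences.

From now on, choose the coordinates $x,y$ so that all terms of these sequences are finite and $\infty$ is not a neighbour of a node. This excludes only countably many choices of $\infty$.

## 6. Approximation by elliptic data

All convergence of sequences below is termwise. By a diagonal argument, we may perturb the $j$-th elliptic parameters slightly, and so assume them generic.

**Lemma 9.** *After exchanging $R$ and $S$ if necessary, the following holds for generic $p\in\widetilde C$. There are elliptic data (2), indexed by $j$, and points $z_j$ such that:*

* *the curves $C_j=\{(\mathbf y(z),\mathbf y(z+\eta))\}$ tend to $C$;*
* *the sequences (2) tend to $\tilde y_n,\tilde b_n,\tilde x_n,\tilde a_n$;*
* *the points $z_j,-z_j$ tend to $p,\iota p$, and $\xi_j(z_j),\xi_j(-z_j)$ tend to $\xi(p),\xi(\iota p)$.*

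*Proof.* A smooth symmetric biquadratic is uniformized with $\iota z=-z$, $\tau z=z+\eta$ and $u=\mathbf y(z)$. Any two points and any function of degree two on it can be written as
$$e_0=g-\eta,\qquad e_0'=g-\alpha-\eta,\qquad \xi(z)=\mathbf x(z+\alpha+\eta-g-g^*).$$
They then generate the sequences (2). So it suffices to approximate $C$ by smooth curves, and $\xi$ by functions of degree two. If $C$ is smooth, (12) shows that $\xi$ already has degree two.

Otherwise, choose smooth symmetric biquadratics $C_j\to C$. Every point of $C$ is a limit of points of $C_j$. Approximating $e_0,e_0'$ approximates all $e_n,e_n'$, because neighbours vary continuously.

Suppose $\xi=G_1/G_2$, where $G_1,G_2$ span the forms of bidegree $(1,1)$ vanishing at two distinct points of $C$. These two base points are the only common zeros of $G_1,G_2$ on $C$. Suppose they avoid $p,\iota p$ and all $e_n,e_n'$. Moving the base points onto $C_j$ gives nonconstant functions $\xi_j$ of degree at most two, hence exactly two. They converge to $\xi$ at the required points. It remains to find such forms. For this we may change the coordinates $u,v,\xi$ independently.

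*Case 1: $C$ is irreducible and singular.* On $\widetilde C=\mathbb P^1$ take $\tau z=qz$ or $\tau z=z+1$. The functions $u,v$ are invariant under involutions reversing $\tau$. So we may take, respectively,
$$(u,v)=(z+r_1/z,\ z+r_2/z)\quad\text{or}\quad(u,v)=((z+r_1)^2,\ (z+r_2)^2),\qquad r_1\ne r_2.$$
The singular point lies under the fixed points of $\tau$.

By (12), $\xi$ has degree one or two. In degree one, take the singular point and a generic point as base points. In degree two, (12) lets us take $\xi=z+r/z$ or $\xi=(z+r)^2$. The forms of bidegree $(1,1)$ span
$$\{1,z,z^{-1},z^2+r_1r_2z^{-2}\}\quad\text{or}\quad\{1,z,z^2,z^4+2(r_1+r_2)z^3\}.$$
Take $G_2=z+r_1r_2/(rz)-s$ or $G_2=(z+r_1+r_2-r)^2-s$, with $s$ generic, and $G_1=\xi G_2$.

*Case 2: $C$ is reducible.* If $C^*$ is irreducible, exchange $R$ and $S$. Otherwise $\xi$ has degree one on each component of $D$.

Write the components of $C$ as $u=A_i(v)$, and put $\Theta=A_1^{-1}A_2$. In both reducible types, $\tau^2$ acts on $v$ by $\Theta$ on the first component and by $\Theta^{-1}$ on the second.

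Suppose $D=\widetilde C$, with $\xi=X_i(v)$ on the two components. By (12), $X_1^{-1}X_2$ commutes with $\Theta$. So we may assume $u=\xi=v$ on the first component, while on the second
$$(u,\xi)=(qv,rv)\quad\text{or}\quad(u,\xi)=(v+1,v+r).$$
A pair of quadratics $\sum h_iv^i$, $\sum h_i'v^i$ is the restriction of a $(1,1)$-form exactly when, respectively,
$$h_0'=h_0,\ h_2'=qh_2\quad\text{or}\quad h_2'=h_2,\ h_1'=h_1+h_2.$$
Take $G_2=v-s$ on the first component, with $s$ generic. On the second take $G_2=qv/r-s$ or $G_2=v-s-r+1$. Then $G_2$ and $G_1=\xi G_2$ satisfy these conditions.

Finally, suppose $D$ is only the first component. Exactly one of $p,\iota p$ lies on the second, and no other required point does. The functions just constructed agree with $\xi$ on $D$. As $r$ varies, their values at that one point are dense in $\mathbb P^1$. A diagonal argument finishes the proof. ∎

Define $\tilde\psi_k$ for $k\in\mathbb Z$ by $\tilde\psi_K=\psi_K$ and $\tilde\psi_{k+1}/\tilde\psi_k=(y-\tilde y_k)/(y-\tilde b_{k+1})$.

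**Proposition 10.** *After multiplying $T$ by a nonzero rational function of $y$, there are constants $\nu'_k$ with*
$$T(\tilde a_k)\tilde\psi_k=\frac{\nu_k'\,\tilde\psi_k}{y-\tilde b_{k+1}}\qquad(k\in\mathbb Z).\tag{13}$$
*The dual statement also holds.*

*Proof.* Take $p$ generic in Lemma 9, so that all $t_k(p)\ne0$. In Lemma 3 normalize $\psi_K^{(j)}=\psi_K$, so that $\psi_k^{(j)}\to\tilde\psi_k$. Choose $\ell^{(j)}$ admissible at $z_j$ and tending to $\ell(p)$. Let $\nu^{(j)}$ be its image under the map of Lemma 3. By (10) and $(\mathrm E_k)$,
$$\gamma_k^{(j)}:=\nu_k'^{(j)}/\nu_{k+1}^{(j)}\longrightarrow\gamma_k\qquad(k\ge K).$$

For generic $y$, choose an admissible unit vector at a point over $y$ whose image lies in $\mathbb C\nu^{(j)}$. Every limit point of these vectors solves $(\mathrm E_k)_{k\ge K}$. By Lemma 7(ii), the corresponding three-point functionals $T^{(j)}$ converge to $T$ at $y$, after rescaling.

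By (10), the sequence
$$\Bigl((y-\tilde b_{k+1})\,\tilde\psi_k^{-1}\,T(\tilde a_k)\tilde\psi_k\Bigr)_{k\in\mathbb Z}$$
is a limit of multiples of $(\nu_k'^{(j)})_k$. So its values at any two generic $y$ are proportional. Its $K$-th entry is nonzero, and normalizing that entry to $1$ gives (13).

For the dual statement, the curves $C_j^*=\{(\mathbf x(\zeta),\mathbf x(\zeta+\eta))\}$ tend to $C^*$. Indeed, any limit is a symmetric biquadratic through $(x_n,x_{n+1})$ for all large $n$. By (9), $\gamma_k^{*(j)}$ has the same elliptic form, and it tends to $\gamma_k^*$ for $k\ge K$. The preceding two paragraphs therefore apply to $T^*$. ∎

## 7. The initial indices

We now pass from large indices to all indices. Normalize $T$ as in (13). Then $t_k=\nu_k'\psi_k/(y-b_{k+1})$ with $\nu'_k\ne0$ for $k\ge K$.

For $\lambda\in\mathbb P^1$, let $o(\lambda)$ be the order of $t_k$ at $\lambda$ for large $k$. It is $1$ on $Y\cup\{\infty\}$, it is $-1$ on $B$, and it is $0$ elsewhere. Let $Z(\lambda)$ consist of $\lambda$ and its neighbours, and put $I(\lambda)=\{i:y_i\in Z(\lambda)\}$. By our choice of coordinates, $I(\infty)$ is empty.

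**Lemma 11.** *Let $s$ be a local parameter at $\lambda$. There are $m_i\in\mathbb C((s))[x]$, linear in $x$, such that*
$$T\psi_k\equiv\sum_{i\in I(\lambda)}m_i\psi_k(y_i)\pmod{s^{o(\lambda)}}\qquad(k\ge0).\tag{14}$$
*Moreover $\operatorname{ord}m_i\ge o(\lambda)-\delta_i$, where $\delta_i=\operatorname{ord}_{y=\lambda}\bigl((y-y_i)F(y,y_i)\bigr)$.*

*Proof.* Let $\mathcal O=\mathbb C[[s]]$, and use an affine coordinate $v$ in which $Z(\lambda)$ is finite. Let $\Delta\in\mathcal O[v]$ be the monic cubic with roots $u^-,u^0,u^+$, and put $\mathcal A=\mathcal O[v]/(\Delta)$. Rational functions of $v$ that are regular on $Z(\lambda)$ define elements of $\mathcal A$. Put
$$\omega=\prod_{b\in B\cap Z(\lambda)}(v-b)^{-1},\qquad W=\prod_{i\in I(\lambda)}(v-y_i).$$
The map $f\mapsto T(\omega f)$ is well defined and $\mathcal O$-linear on $\mathcal A$.

For large $k$, the functions $\psi_{k+i}/(\omega W)$ with $i=0,1,2$ are a common unit times a basis of the quadratics. So they form an $\mathcal O$-basis of $\mathcal A$. By (11), our map therefore vanishes modulo $s^{o(\lambda)}$ on $W\mathcal A$.

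Evaluation at the $y_i$ identifies $\mathcal A/W\mathcal A$ with $\bigoplus_i\mathcal O/(s^{\delta_i})$. So modulo $s^{o(\lambda)}$ the map is a combination of these evaluations, with the $i$-th coefficient killed by $s^{\delta_i}$. Apply this to $f=\psi_k/\omega$. ∎

The system (E) has constant coefficients. So each Laurent coefficient of $(m_i)$ of order less than $o(\lambda)$ is zero or a relation $\varrho$ supported in $I(\lambda)$. The corresponding coefficient of $t_k$ is $\sum_i\varrho_i(a_k)\psi_k(y_i)$. For $\varrho=\varrho^\circ$ this vanishes when $k\ge1$.

**Proposition 12.** *We have $\tilde y_n=y_{\pi(n)}$ for all $n\ge0$, where $\pi$ is the identity or $(0\,1)$. At each $\lambda\in Y$, some coefficient of $(m_i)$ of order at most zero is a relation with support exactly $I(\lambda)$.*

*Proof.* Call $\lambda\in Y$ *interior* if $|I(\lambda)|=3$, and an *end* otherwise. Call a nonzero Laurent coefficient of $(m_i)$ at any $\lambda\in\mathbb P^1$ *excessive* if its order is less than $\min(o(\lambda),0)$.

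*Step 1: there is at most one end.* If $\lambda=y_i$ is interior, then $\delta_i=1$, so $m_i$ is regular. At all other points $|I(\lambda)|\le2$. Thus an excessive coefficient has support of size at most two, and is a multiple of $\varrho^\circ$.

It follows that for $k\ge1$ the function $t_k$ vanishes at infinity and has only simple poles, all in $B$. For large $N$, the functions $t_1,\dots,t_{N-1}$ therefore lie in the $N$-dimensional space
$$\Pi_N=\Bigl\{h(y)\Big/\prod_{l=1}^N(y-b_l):\ \deg h<N\Bigr\}.$$
By Lemma 7(i) they span a hyperplane. So they have at most one common zero in $Y$. At an end, the coefficient of order zero is a multiple of $\varrho^\circ$, so every end is such a common zero.

*Step 2: the chain of nodes.* Follow $\tilde y_n$ downwards from large $n$ for as long as it is interior. This is a non-backtracking walk in the neighbour graph on $Y$, whose degrees are at most two. It continues an infinite ray, so it cannot repeat a vertex. Only finitely many nodes lie off that ray, so it reaches an end $\tilde y_h$. Write $\tilde y_n=y_{\pi(n)}$ for $n\ge h$.

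The point $\tilde y_h$ is the only end, and the only common zero in $Y$ of the $t_k$ with $k\ge1$. At an interior point, the coefficient of order zero is thus not a multiple of $\varrho^\circ$, and has full support. By Lemma 1, $(\pi(n))_{n\ge h}$ satisfies Lemma 5.

*Step 3: the end.* No point $\lambda\ne\tilde y_h$ has an excessive coefficient. Such a coefficient would give $y_0,y_1\in Z(\lambda)$. If $\lambda\notin Y$, both $y_0$ and $y_1$ would have a neighbour outside $Y$. If $\lambda$ is interior, then $\delta_0,\delta_1\ge2$, so $\lambda$ would be a double neighbour of both. In either case there would be two ends.

Suppose all coefficients of order at most zero vanished at $\tilde y_h$. Then $t_0$ would lie in $\Pi_N$ for large $N$ and vanish at $\tilde y_h$. It would lie in the hyperplane of Step 1, contradicting Lemma 7(i).

So one of these coefficients is a nonzero multiple of $\varrho^\circ$, and $\{\pi(h),\pi(h+1)\}=I(\tilde y_h)=\{0,1\}$. Lemma 5 gives $\pi(h+n)=n$ for $n\ge2$. Since $\pi(n)=n$ for large $n$, we have $h=0$. ∎

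Dually, $\tilde x_n=x_{\pi^*(n)}$ for $n\ge0$.

**Proposition 13.** *We have $\tilde a_k=a_k$ for $k\ge2$, and $\tilde a_1$ is the pole of $R_{\pi(1)}/R_{\pi(0)}$. The dual statements hold. Moreover $T(\tilde x_0)\tilde\psi_0=0$.*

*Proof.* Use downward induction on $k\ge1$, on both sides at once. Suppose $\tilde b_l=b_l$ for $l>k$. Then
$$\tilde\psi_k=\prod_{l=0}^{k-1}(y-\tilde y_l)\Big/\prod_{l=1}^k(y-b_l)\in\operatorname{span}(\psi_0,\dots,\psi_k).$$
Let $\varrho$ be the relation from Proposition 12 at $\lambda=\tilde y_{k-1}$. The right side of (13) vanishes at $\lambda$. Among the nodes in $Z(\lambda)$, the function $\tilde\psi_k$ is nonzero only at $\tilde y_k$. So (14) gives $\varrho_{\pi(k)}(\tilde a_k)=0$.

For $k\ge2$, Lemma 1 yields $\tilde a_k=a_k$. For $k=1$, it follows that $\tilde a_1$ is the pole of $R_{\pi(1)}/R_{\pi(0)}$. The dual argument completes the induction.

Consequently $\tilde\psi_0=(y-\tilde b_1)/(y-b_1)$ is a multiple of $S_{\pi^*(0)}$. By (1) and (D2), $T(x_m)S_m$ vanishes at $y_n$ for all large $n$, and hence identically. Take $m=\pi^*(0)$. ∎

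## 8. Proof of (a)

Repeat the construction in Proposition 10. Since $T(\tilde x_0)\tilde\psi_0=0$, we can add a constant tending to zero to the middle component of $\ell^{(j)}$ so that $\nu_0^{(j)}=0$. We may then take $\beta_0=\alpha$. After a small generic perturbation preserving this equality, the $j$-th data form an elliptic pair.

We have $P_{k+1}^{(j)}/P_k^{(j)}\to P_{k+1}/P_k$ for $k\ge K$. We also have $T^{(j)}\to T$ at generic $y$, and $T^{(j)}$ now satisfies the whole system (E) for the $j$-th data. It remains to control the first $K$ terms.

Write
$$H=\psi_K(y)\sum_{k<K}\frac{P_k}{P_K}=\psi_K(y)\,\frac{(y-b_K)\,G(x,y)}{\prod_{l<K}(y-y_l)},$$
where $G$ is a polynomial in $y$ of degree less than $K$. Define $H^{(j)},G^{(j)}$ from the $j$-th data, with the same prefactor $\psi_K$. Summing (5) and using (E) gives
$$T(x)H=-\frac{x-a_K}{x_K-a_K}\,T(x_K)\psi_K.\tag{15}$$
The same identity holds for the $j$-th data.

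Fix a generic $x$. By Lemma 7(i), equation (15) at $K$ suitable generic values of $y$ is a nonsingular linear system for the coefficients of $G$. The systems for $G^{(j)}$ converge to it, because $\prod_{l<K}(y-\tilde y_l)=\prod_{l<K}(y-y_l)$. Hence $G^{(j)}\to G$.

Now consider the identity
$$\frac{\prod_{l=1}^K(y-b_l)}{c_K\varphi_K(x)}\sum_kP_k=(y-b_K)G+\prod_{l<K}(y-y_l)\sum_{k\ge K}\frac{P_k}{P_K}.$$
Evaluate its $j$-th version at $y=y_n^{(j)}$, where the sums terminate. The right side converges to the original right side at $y_{\pi(n)}$. So suitable constant multiples of $R_n^{(j)}/\varphi_K^{(j)}$ converge to $R_{\pi(n)}/\varphi_K$. Dividing by the case $n=0$ gives the assertion for $R_n$. The condition $\beta_0=\alpha$ is self-dual, so the same argument applies to $S_n$.

If $\pi=\pi^*=\mathrm{id}$, all poles converge by Proposition 13. The convergence is then locally uniform away from the poles. Since $R_n^{(j)}(x_0^{(j)})=R_n(x_0)=1$, and dually, the constants tend to $1$. ∎

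## 9. Proof of (c)

Any limit of elliptic node sequences satisfies $F(y_n,y_{n+1})=0$ for all $n$, for some nonzero symmetric biquadratic $F$.

**The transposition is needed.** Start from a generic elliptic pair and let $\pi=(0\,1)$. Replace $y_n$, $R_n$ and $S_m$ by $y_{\pi(n)}$, $R_{\pi(n)}/R_1$ and $S_m/S_m(y_1)$.

The new first pole is the zero of $R_1$. Generically it is not a node, another pole, or a zero of $R_n$ for $n\ge2$. The first two facts hold in the Askey–Wilson limit. The third holds in the further Laguerre limit, where $L_n^{(a)}(a+1)\not\equiv0$.

The only new recurrence needed links $R_0,R_2,R_3$. It exists because these functions and their products with $x$ are six elements of a five-dimensional space. So we obtain an irreducible dual pair. Its nodes of large index determine $F$, and $F(y_0,y_2)\ne0$. The new node sequence is therefore not a limit of elliptic ones.

**Condition (I2) is needed.** For generic $a,b$, put $x_0=y_0=-a$ and $R_0=S_0=1$. For $n\ge1$ put $x_n=y_n=n$ and
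$$R_n(x)=S_n(x)=1+\frac{(x+a)_n(b)_n}{(x+b)_n(a)_n},$$
where $(a)_n$ is the rising factorial. Condition (D1) is clear, and (D2) follows from $(m+a)_n=(a)_{m+n}/(a)_m$. For $n\ge1$,
$$(a+n)(x+b+n)R_{n+1}-(b+n)(x+a+n)R_n=(a-b)x.$$
Subtracting consecutive identities gives (D3) for $n\ge2$. The case $n=1$ holds by dimension.

A two-term relation between $R_n$ and $R_{n+1}$, combined with this identity, would make $R_n$ equal to $x$ divided by a linear polynomial. That is impossible, since $R_n$ is nonconstant and $R_n(0)=2$. So (I1) holds.

The nodes of large index force $F=(u-v)^2-1$, and $-a$ is a neighbour of neither $1$ nor $2$. The conclusion of (a) therefore fails. ∎
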